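\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathsf{G}}
\newcommand{\dos}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Heavy tails in the Anderson model]{Heavy tails in the localized phase of the Anderson model on trees and strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

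\begin{abstract}
Consider the Anderson Hamiltonian on a rooted tree or on a half-strip, at an energy $E$ where it is localized. We determine the tail of the energy derivative of the Green function, and with it the tail of the Wigner time delay $\tau$. On trees we prove the power law postulated by Abou-Chacra, Anderson and Thouless in 1973: $\Prob(\tau>t)\sim Ct^{-\beta}$, where $C>0$ and $\beta$ is the larger root of their eigenvalue equation. This holds for every branching number and every localized energy with positive density of states. It includes the case of a double root, which is their equation for the mobility edge. On strips of any width we prove the universal tail predicted by Texier and Comtet, with no assumption of weak disorder: $\Prob(\tau>t)\sim\pi\dos/(\gamma t)$, where $\dos$ is the density of states and $\gamma$ is the smallest positive Lyapunov exponent.
\end{abstract}

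\maketitle

\section{Introduction}

Let $\T$ be the tree with root $o$ in which every vertex has $K\ge2$ children, and let $(V_x)_{x\in\T}$ be independent identically distributed (iid) random variables with density $\rho$. The Anderson Hamiltonian on $\ell^2(\T)$ is
$$(H\psi)(x)=-\sum_{y\sim x}\psi(y)+V_x\psi(x).$$
Its Green function at the root, $\Gamma(\zeta)=(H-\zeta)^{-1}(o,o)$, satisfies
\begin{equation}\label{riccati}
\Gamma(\zeta)^{-1}=V_o-\zeta-\sum_{i=1}^K\Gamma_i(\zeta),\qquad \Im\zeta>0,
\end{equation}
where the $\Gamma_i$ are iid copies of $\Gamma$. At a localized energy $E$ the imaginary part of $\Gamma(E+i\eta)$ is of order $\eta$. Writing $\Gamma(E+i\eta)^{-1}=Z-i\eta S+o(\eta)$, we obtain
\begin{equation}\label{AAT}
Z=V_o-E-\sum_{i=1}^K\frac1{Z_i},\qquad S=1+\sum_{i=1}^K\frac{S_i}{Z_i^2},
\end{equation}
with iid copies $(Z_i,S_i)$ of $(Z,S)$. If an ideal lead is attached to the root, an incoming wave is reflected with amplitude $(1+i\Gamma)/(1-i\Gamma)$. The derivative of its phase with respect to the energy is the \emph{Wigner time delay}
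\begin{equation}\label{tau}
\tau=\frac{2S}{1+Z^2}.
\end{equation}
We study the tails of $S$ and $\tau$, and the same question on strips.

The system \eqref{AAT} is the starting point of the theory of localization of Abou-Chacra, Anderson and Thouless \cite{AAT}. Rigorous work on trees has mostly concerned the location of the transition. Localization at large disorder was proved in \cite{AM}. Aizenman and Warzel \cite{AW} gave complementary criteria for pure point and for absolutely continuous spectrum, and for large $K$ the transition is located in \cite{Ba,AL}. These papers do not describe the law of $S$ inside the localized phase.

For strips, localization is classical, and positivity of the Lyapunov exponents follows from \cite{GM}. Klopp \cite{Kl} described the resonances of long one-dimensional samples. We know of no proof of the tail of the time delay, even for width one.

\subsection{What does the physical literature predict?}

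Abou-Chacra, Anderson and Thouless \emph{assumed} that, given $Z$, the variable $S$ has a tail of order $t^{-\beta}$. Inserting this into \eqref{AAT} gives an equation $K\kappa(\beta)=1$, where $\kappa(s)$ is the leading eigenvalue of an integral operator. Its two roots are symmetric about $1/2$, and the mobility edge is identified with the point where they merge. The assumption underlies much of the later theory, see \cite{MF,RT,PVT}, and the larger root is expected to be the relevant one \cite{SV}.

For a disordered half-line, Texier and Comtet \cite{TC} found the density $\tau_\xi t^{-2}e^{-\tau_\xi/t}$ for $\tau$, where $\tau_\xi$ is the time needed to cross one localization length; see also \cite{OKG}. The extension to several channels is derived in \cite{BB,GT}. These derivations use a weak disorder limit and, for several channels, an isotropy assumption. The tail $t^{-2}$ of the density is expected to be universal.

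We prove both tail laws. The second equation in \eqref{AAT} resembles the linear recursions of Kesten \cite{Ke} and Goldie \cite{Go}, and their branching versions \cite{JO,BDMM,BK}. Those theorems do not apply here, because the weight $Z_i^{-2}$ is not independent of $S_i$. Moreover the weight has no moment of order $1/2$, while the exponent we are looking for is at least $1/2$.

We use a technique from \cite{BDGHU,BDMM}: the Mellin transform of the solution satisfies a linear equation whose remainder is holomorphic in a larger strip, and Landau's theorem then forces the tail constant to be positive. We apply it to a Mellin transform with values in a function space. On trees this gives both the existence of the exponent and the positivity of the constant. The lattices $\mathbb Z^d$, $d\ge2$, for which see \cite{OF}, are not covered by our results.

\section{Statement of results}

\subsection{Notation and assumptions}

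We write $\jb x=(1+x^2)^{1/2}$, so that $\jb{x+y}\le\sqrt2\jb x\jb y$. Complex exponents are written $s=\sigma+i\omega$. The letter $C$ denotes a finite constant whose value may change, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. The energy $E\in\R$ is fixed.

On the tree we assume
\begin{equation}\label{decay}\tag{\textsf{decay}}
\rho(v)\le C\jb v^{-2},
\end{equation}
which allows uniform, Gaussian and Cauchy potentials, and
\begin{equation}\label{loc}\tag{\textsf{localized}}
Y:=\lim_{\eta\downarrow0}\eta^{-1}\Im\Gamma(E+i\eta)<\infty\quad\text{a.s.}
\end{equation}
This is the criterion of Simon and Wolff \cite{SW}. If $\rho>0$ a.e., it holds for almost every $E$ in an interval exactly when the spectral measure at $o$ is a.s.\ pure point there. At large disorder it holds for every $E$, by \cite{AM}.

Under \eqref{loc} the limit $\Gamma=\Gamma(E+i0)$ is real. Put $X=\Gamma_1+\dots+\Gamma_K$. Then $Z$ has the density $p(z)=\E\rho(z+E+X)$, and we use the following version of the conditional law of $S$:
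$$\Prob(S>t\mid Z=z)=p(z)^{-1}\,\E[\rho(z+E+X);\,S>t].$$
The number $p(0)$ is the density of states at the root. We exclude trivial energies by assuming
\begin{equation}\label{dos}\tag{\textsf{dos}}
p(0)>0,
\end{equation}
which is automatic if $\rho>0$ a.e.

Let $k$ be the density of $V_o-E-\Gamma_2-\dots-\Gamma_K$. The operator of \cite{AAT} is, in a convenient normalization,
\begin{equation}\label{Ps}
P_sf(z)=\int_\R k(z+x)\Big(\frac{\jb z}{\jb x}\Big)^{2-2s}f(1/x)\,dx .
\end{equation}
We will see that for $0\le s\le1$ it has a leading eigenvalue $\kappa(s)$ with a continuous eigenfunction $e_s\asymp1$. The function $\kappa$ is convex, $\kappa(s)=\kappa(1-s)$ and $\kappa(1)=1$.

\subsection{Asymptotic behaviour -- trees}

\begin{theorem}\label{thm:tree}
Let $K\ge2$ and assume \eqref{decay}, \eqref{loc} and \eqref{dos}. Then $K\kappa(1/2)\le1$, and there is a unique $\beta\in[1/2,1)$ with $K\kappa(\beta)=1$. There is a constant $c>0$ such that
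\begin{equation}\label{tailS}
\lim_{t\to\infty}t^\beta\,\Prob(S>t\mid Z=z)=c\,\frac{\jb z^{2\beta-2}e_\beta(z)}{p(z)}\qquad\text{for every }z\in\R,
\end{equation}
and
\begin{equation}\label{tailtau}
\lim_{t\to\infty}t^\beta\,\Prob(\tau>t)=c\,2^\beta\int_\R e_\beta(z)\jb z^{-2}dz .
\end{equation}
\end{theorem}

The case $K\kappa(1/2)=1$ is included, and no logarithmic factor appears in it. For independent weights the analogous fact was proved in \cite{BK}. The inequality $K\kappa(1/2)\le1$ is a fixed energy counterpart of the delocalization criterion of \cite{AW}. Note that $Y=S/Z^2\ge Z^{-2}$ has a tail of order at least $t^{-1/2}$. So the exponent $\beta$ is visible only after $Z$ has been fixed or divided out.

\subsection{Asymptotic behaviour -- strips}

Let $W\ge1$. On $\ell^2(\{1,2,\dots\};\C^W)$ consider
$$(H\psi)(n)=-\psi(n+1)-\psi(n-1)+(A+V_n)\psi(n),\qquad\psi(0)=0 .$$
Here $-A$ is the adjacency matrix of the path with $W$ vertices, and the $V_n$ are diagonal matrices with iid entries of density $\rho$. We assume that
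\begin{equation}\label{mom}\tag{\textsf{moments}}
\rho\text{ is bounded and has finite moments of all orders,}
\end{equation}
and that there is an open interval $J$ such that
\begin{equation}\label{ell}\tag{\textsf{elliptic}}
\rho>0\text{ a.e.\ on }J,\quad\text{and}\quad\|A+(v-E)I\|<2\text{ for some }v\in J .
\end{equation}
Since $\|A\|<2$, the last inequality holds whenever $E\in J$. For Gaussian potentials of any variance, every energy is therefore allowed.

Let $\gamma_1\ge\dots\ge\gamma_W=\gamma>0$ be the positive Lyapunov exponents at $E$. Let $G(n,n')$ be the $W\times W$ blocks of the resolvent at $E+i0$, and put $M=G(1,1)$ and $M'=\sum_nG(1,n)G(n,1)$. For an ideal lead the scattering matrix is $(I+iM)(I-iM)^{-1}$, and the Wigner--Smith matrix is
$$Q=2(I+iM)^{-1}M'(I-iM)^{-1}.$$
Its eigenvalues $\tau_1\ge\dots\ge\tau_W$ are the proper delay times, and $\tau=\tr Q$.

\begin{theorem}\label{thm:strip}
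Assume \eqref{mom} and \eqref{ell}. Then
$$\lim_{t\to\infty}t\,\Prob(\tau>t)=\lim_{t\to\infty}t\,\Prob(\tau_1>t)=\frac{\pi\,\dos(E)}{\gamma(E)},$$
where $0<\dos(E)<\infty$. On the open set of energies satisfying \eqref{ell}, the function $\dos$ is a version of the density of states per layer. If $W\ge2$, then $\E(\tau_1\tau_2)^r<\infty$ for all $0<r<1$.
\end{theorem}

For $W=1$ and weak disorder, $\pi\dos$ is the inverse of the group velocity, and the constant reduces to the time $\tau_\xi$ of \cite{TC}.

\subsection{The structure of the paper}

Section \ref{sec:rec} collects elementary facts about the recursion, and Section \ref{sec:op} treats the operators $P_s$. Existence of the limits is proved in Section \ref{sec:mellin} for trees and in Section \ref{sec:strip} for strips. In Section \ref{sec:pos} we show that the constants are positive and finish both proofs. Section \ref{sec:app} gives an application to eigenfunctions. Two technical estimates are proved in Appendix \ref{app:A}, and a lemma on transfer matrices in Appendix \ref{app:B}.

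\section{The recursion on the tree}\label{sec:rec}

In Sections \ref{sec:rec}--\ref{sec:mellin} we work under the hypotheses of Theorem \ref{thm:tree}. Let $\Gamma_x$ and $Y_x$ be defined like $\Gamma$ and $Y$, for the subtree rooted at $x$.

By \eqref{loc} and the spectral theorem, $(H-E-i\eta)^{-1}\delta_o$ converges in $\ell^2$ to a real vector of squared norm $Y$. Its value at $x$ is the product of the $\Gamma_y$ along the path from $o$ to $x$. Passing to the limit in \eqref{riccati} gives \eqref{AAT} with
$$Z=\frac1\Gamma,\qquad S=\frac Y{\Gamma^2}=1+\sum_{i=1}^KY_i=\sum_{x\in\T}\ \prod_{o<y\le x}\Gamma_y^2 .$$
The pair $(X,S)$ is independent of $V_o$. If $S^{(n)}$ is the last sum restricted to the vertices of depth at most $n$, then
\begin{equation}\label{trunc}
S^{(0)}=1,\qquad S^{(n+1)}=1+\sum_{i=1}^K\Gamma_i^2S^{(n)}_i,\qquad S^{(n)}\uparrow S .
\end{equation}

\begin{lemma}\label{lem:dens}
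For $0\le j\le K$, the density of $V_o-E-\Gamma_1-\dots-\Gamma_j$ is at most $C\jb x^{-2}$. The functions $p$ and $k$ are continuous and strictly positive.
\end{lemma}

\begin{proof}
All these densities are bounded by $\sup\rho$. Hence the density $x^{-2}p(1/x)$ of $\Gamma$ is at most $Cx^{-2}$. If a sum of $j+1$ independent terms equals $x$, then one of them has modulus at least $|x|/(j+1)$. This gives the bound $Cx^{-2}$ for the density of the sum. The functions $p$ and $k$ are convolutions of a bounded and an integrable function, so they are continuous.

By \eqref{dos}, the density of $\Gamma$ is positive for all large $|x|$. So the density of $\Gamma_1+\Gamma_2$ is positive everywhere, and then so is $p$. It follows that the density of $\Gamma$ is positive off the origin, and hence $k>0$.
\end{proof}

We will often use the bound
\begin{equation}\label{conv}
\int_\R\jb{z+x}^{-2}\jb x^{-a}dx\le C\jb z^{-a},\qquad-1<a\le2,
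\end{equation}
which is locally uniform in $a$. For $a=2$ it is the convolution of two Cauchy densities. For $a\le0$ it follows from $\jb x\le\sqrt2\jb z\jb{z+x}$. H\"older's inequality gives the values in between.

\section{Transfer operators}\label{sec:op}

We use the Krein--Rutman theorem in the following form \cite[\S19]{De}. Let $P$ be a positive operator on a space of bounded continuous functions. Suppose that some power of $P$ is compact and maps every nonzero $f\ge0$ to a function bounded away from zero. Then the spectral radius $r$ is a positive, algebraically simple eigenvalue, and the rest of the spectrum lies in a smaller disc. The eigenfunction is bounded away from zero and the eigenfunctional is strictly positive. In particular $P^n\one\asymp r^n$ uniformly. If $P$ depends holomorphically on a parameter, then so do this eigenvalue and its spectral projection, locally \cite[Ch.~VII]{Ka}.

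Let $\B$ be the space of bounded Borel functions on $\R$ with the supremum norm. A locally bounded $\B$-valued function is holomorphic as soon as its value at each point of $\R$ is. For $f,g\in\B$ put
$$[f,g]=\int_\R f(z)\,g(1/z)\jb z^{-2}dz .$$
This form is symmetric, because $z\mapsto1/z$ preserves the measure $\jb z^{-2}dz$.

\begin{lemma}\label{lem:compact}
For $0\le\Re s<3/2$ the operator $P_s$ is bounded on $\B$, and it is holomorphic in $s$ in the interior of this strip. It maps the unit ball to a family that is equicontinuous on compact sets. If $g_n$ is bounded in $\B$ and tends to $0$ locally uniformly, then $\|P_sg_n\|\to0$. Consequently $P_s^2$ is compact.
\end{lemma}

\begin{proof}
Boundedness and holomorphy follow from Lemma \ref{lem:dens} and \eqref{conv} with $a=2-2\sigma$. By dominated convergence, the kernel in \eqref{Ps} is a continuous function of $z$ with values in $L^1(dx)$. This gives equicontinuity. For $\delta\le1$ and $|x|\le\delta$ the kernel is bounded uniformly in $z$, so
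$$\|P_sg_n\|\le C\sup_{|y|\le1/\delta}|g_n(y)|+C\delta\|g_n\| .$$
This proves the third assertion. The last one follows from it and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proposition}\label{prop:kappa}
For $0\le s<3/2$ the Krein--Rutman theorem applies to $P_s$ on $C_b(\R)$. The eigenvalue $\kappa(s)$ is log-convex, and analytic for $s>0$. We have $\kappa(1)=1$ and $e_1=\one$. For $0\le s\le1$,
\begin{equation}\label{dual}
\kappa(s)=\kappa(1-s),\qquad[P_sf,e_{1-s}]=\kappa(s)[f,e_{1-s}].
\end{equation}
\end{proposition}

\begin{proof}
Let $f\ge0$ be continuous and nonzero. Since $k>0$, the function $P_sf$ is positive everywhere, hence bounded below on $[-1,1]$. The same applies to $P_s^2f$ on $[-2,2]$. For $|z|\ge2$, restricting the integral to $|z+x|\le1$ gives a uniform lower bound for $P_s^2f(z)$. Thus the theorem applies.

By H\"older's inequality $P_s^n\one(z)$ is log-convex in $s$, and hence so is $\kappa$. Clearly $P_1\one=\one$. Finally
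$$[P_sf,g]=\iint k(z+x)\jb z^{-2s}\jb x^{2s-2}f(1/x)\,g(1/z)\,dx\,dz=[f,P_{1-s}g].$$
Taking $f=e_s$ and $g=e_{1-s}$ gives the symmetry of $\kappa$, and then the second identity in \eqref{dual}.
\end{proof}

Suppose that $K\kappa(1/2)\le1$. Then $\kappa$ is not constant. Being convex, analytic and symmetric, it is strictly increasing on $[1/2,1]$. So $\beta$ is well defined.

\begin{proposition}\label{prop:resolvent}
The function $(I-KP_s)^{-1}$ is meromorphic in $0<\Re s<3/2$. If $K\kappa(\beta)=1$ with $0<\beta<1$, then it has no pole on the line $\Re s=\beta$ other than $\beta$.
\end{proposition}

\begin{proof}
Since $P_s^2$ is compact, $I-KP_s$ is a Fredholm operator of index $0$. By the analytic Fredholm theorem \cite[App.~C]{DZ}, its inverse is meromorphic provided it is injective for one value of $s$.

Let $f=KP_{\sigma+i\omega}f$ with $\|f\|=1$, and put $g(z)=\jb z^{2i\omega}f(z)$. Since $\jb x/\jb{1/x}=|x|$,
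\begin{equation}\label{twist}
g=KP_\sigma\big(|\cdot|^{-2i\omega}g\big),\qquad\text{and hence}\qquad|g|\le KP_\sigma|g| .
\end{equation}
Fix $\sigma$ and suppose that such functions $g_n$ exist for $\omega_n\to\infty$. By Lemma \ref{lem:compact} a subsequence converges locally uniformly. By \eqref{twist} and the Riemann--Lebesgue lemma the limit is $0$. Then $1\le K\|P_\sigma|g_n|\|\to0$, which is absurd. This proves the first assertion.

Now let $\sigma=\beta$. Pairing with $e_{1-\beta}$ shows that the inequality in \eqref{twist} is an equality, so $|g|>0$. Since $k>0$, equality in the triangle inequality means that, for every $z$,
$$\frac{g(z)}{|g(z)|}=|y|^{-2i\omega}\frac{g(y)}{|g(y)|}\qquad\text{for a.e. }y .$$
Thus $g/|g|$ is constant, and $\omega=0$.
\end{proof}

\section{Mellin transforms on trees}\label{sec:mellin}

Put
$$u_s(z)=\jb z^{2-2s}\,\E[\rho(z+E+X)S^s],\qquad\theta=\sup\{s\ge0:\E\tau^s<\infty\}.$$
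The aim of this section is the following result.

\begin{proposition}\label{prop:limit}
We have $0<\theta\le1$. The $\B$-valued function $u_s$ extends meromorphically from $0<\Re s<\theta$ to $0<\Re s<\min(2\theta,3/2)$. If $K\kappa(1/2)\le1$, then $\theta\ge\beta$, and \eqref{tailS} and \eqref{tailtau} hold with some $c\ge0$. In that case $c>0$ if and only if $\beta$ is a pole of $u_s$.
\end{proposition}

\subsection{The theorems of Landau and Ikehara}

\begin{theorem}\label{thm:LI}
Let $m$ be a finite measure on $(0,\infty)$, and let $\widehat m(s)=\int t^s\,m(dt)$ be finite for $0<s<b$.
\begin{enumerate}
\item If $\widehat m$ extends holomorphically to a neighbourhood of $b$, then $\widehat m(s)<\infty$ for some $s>b$.
\item If $\widehat m(s)-a/(b-s)$ extends holomorphically to a neighbourhood of the line $\Re s=b$, then $t^b\,m(t,\infty)\to a/b$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

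Part (1) is Landau's theorem \cite[Ch.~II]{Wi}. For (2), the Wiener--Ikehara theorem \cite[Ch.~III]{Ko} gives $\int_{(1,t]}x^{b+1}m(dx)=(a+o(1))t$, and one integrates by parts.

\subsection{Meromorphic continuation}

By \eqref{tau},
\begin{equation}\label{Etau}
\E\tau^s=2^s\int u_s(z)\jb z^{-2}dz .
\end{equation}
Since $Y=S/Z^2$, the substitution $z=1/x$ gives
\begin{equation}\label{EY}
\E[Y^s;\,\Gamma\in dx]=\jb x^{2s-2}u_s(1/x)\,dx .
\end{equation}
Averaging first over $\Gamma_2,\dots,\Gamma_K$, we get
\begin{equation}\label{one}
\jb z^{2-2s}\,\E[\rho(z+E+X)Y_1^s]=\jb z^{2-2s}\,\E[k(z+\Gamma_1)Y_1^s]=P_su_s(z).
\end{equation}
For real $s$ these identities hold with values in $[0,\infty]$.

\begin{lemma}\label{lem:theta}
We have $\|u_s\|\le C(1+\E\tau^s)$ uniformly for $0\le s\le1$, and $0<\theta\le1$.
\end{lemma}

\begin{proof}
By subadditivity of $t\mapsto t^s$ and \eqref{one}, we have $u_s\le C+KP_su_s$. Write
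$$P_su_s(z)=\int\jb z^{2-2s}k(z+x)\jb x^{2s}\cdot u_s(1/x)\jb x^{-2}dx .$$
The factor before the dot is bounded if $|z|\le1$ or $|x|\le1$. The factor after it has integral $2^{-s}\E\tau^s$. This proves the bound on $u_s(z)$ for $|z|\le1$. For general $z$ it controls the region $|x|\le1$. In the region $|x|>1$ we use the bound just obtained for $u_s(1/x)$, together with \eqref{conv}.

If $\E\tau<\infty$, then $u_1\in\B$ and $u_1=p+KP_1u_1$. Pairing with $e_0$ gives $(1-K)[u_1,e_0]=[p,e_0]>0$, which is impossible. So $\theta\le1$.

To see that $\theta>0$, let $\tau^{(i)}=2Y_i/\jb{\Gamma_i}^2$ be the time delay of the $i$th subtree, and let $\xi_i=Z+\Gamma_i$. Then $\xi_i$ has density $k$ and is independent of $\tau^{(i)}$, and
$$\tau\ge\frac{2Y_i}{\jb Z^2}\ge\frac{\tau^{(i)}}{2\jb{\xi_i}^2}.$$
Choose $L$ with $\Prob(2\jb{\xi_1}^2\le L)\ge7/8$. Inclusion--exclusion for $i=1,2$ gives, for large $t$,
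$$\Prob(\tau>t)\ge\tfrac74\Prob(\tau>Lt)-\Prob(\tau>Lt)^2\ge\tfrac32\Prob(\tau>Lt).$$
Hence $\Prob(\tau>t)$ decays at least like a power of $t$.
\end{proof}

By \eqref{one}, for $0<\Re s<\theta$,
\begin{equation}\label{main}
(I-KP_s)u_s=r_s,\qquad r_s(z)=\jb z^{2-2s}\,\E\Big[\rho(z+E+X)\Big(S^s-\sum_{i=1}^KY_i^s\Big)\Big].
\end{equation}
The remainder is controlled by the next two lemmas, which are proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:elem}
For $a_0,\dots,a_n\ge0$ and $0<\sigma\le2$,
$$\Big|\Big(\sum_ia_i\Big)^s-\sum_ia_i^s\Big|\le C\sum_{i<j}(a_ia_j)^{\sigma/2},$$
where $C$ depends only on $n$ and $s$, and is locally bounded in $s$.
\end{lemma}

\begin{lemma}\label{lem:rem}
The $\B$-valued function $r_s$ is holomorphic in $0<\Re s<\min(2\theta,3/2)$.
\end{lemma}

By Proposition \ref{prop:resolvent}, the formula $u_s=(I-KP_s)^{-1}r_s$ continues $u_s$ meromorphically to this strip. The strip contains the line $\Re s=\theta$, because $0<\theta\le1$.

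\subsection{An upper bound}

The next lemma selects the larger root and excludes a double pole when the two roots coincide. Its proof compares with a difference of two powers, a device familiar from the KPP equation.

\begin{lemma}\label{lem:upper}
If $K\kappa(1/2)\le1$, then $\Prob(\tau>t)\le Ct^{-\beta}$.
\end{lemma}

\begin{proof}
For $z\in\R$ and $\lambda>0$ put
$$w_n(z,\lambda)=\E[\rho(z+E+X)\min(1,\lambda S^{(n)})],\qquad\ell=\lambda\jb z^2 .$$
Let $c_0$ satisfy $p\le c_0\jb z^{-2}$. Then $w_n\le c_0\jb z^{-2}$ and $w_0\le c_0\lambda$. By \eqref{trunc} and subadditivity,
$$w_{n+1}\le c_0\lambda+K\mathcal Kw_n,\qquad\text{where}\quad\mathcal Kw(z,\lambda)=\int k(z+x)\,w(1/x,\lambda x^2)\,\frac{dx}{x^2}.$$
The function $\Phi(z,\lambda)=\jb z^{-2}\ell^\beta e_\beta(z)$ satisfies $K\mathcal K\Phi=\Phi$, and $\mathcal K\lambda=\lambda$.

Choose $L\ge1$ with $\Prob(2\jb{\xi_1}^2>L)\le1/(2K)$. At the point $(1/x,\lambda x^2)$ the value of $\ell$ is $\lambda\jb x^2\le2\lambda\jb z^2\jb{z+x}^2$. Therefore
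\begin{equation}\label{jump}
K\mathcal K\big(\lambda\one_{\{\ell>L\}}\big)\le\lambda/2\qquad\text{on }\{\ell\le1\}.
\end{equation}
Choose $c_1$ so large that $c_1\ell^\beta\inf e_\beta\ge2c_0\ell+c_0\min(1,\ell)$ for $0<\ell\le L$, and put $\Psi=c_1\Phi-2c_0\lambda$. We claim that $w_n\le\Psi$ on $\{\ell\le1\}$.

For $n=0$ this follows from the choice of $c_1$. Suppose it holds for $n$. On $\{1<\ell\le L\}$ we have $w_n\le c_0\jb z^{-2}\le\Psi$, and on $\{\ell>L\}$ we have $w_n\le c_1\Phi$. Thus $w_n\le\Psi+2c_0\lambda\one_{\{\ell>L\}}$ everywhere. By \eqref{jump}, on $\{\ell\le1\}$,
$$w_{n+1}\le c_0\lambda+c_1\Phi-2Kc_0\lambda+c_0\lambda\le\Psi,$$
since $K\ge2$. This proves the claim.

Now let $n\to\infty$, take $\lambda=2/(t\jb z^2)$ with $t\ge2$, and integrate over $z$. We obtain $\E\min(1,\tau/t)\le Ct^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The first two assertions have been proved. Let $K\kappa(1/2)\le1$. By Lemmas \ref{lem:upper} and \ref{lem:theta}, $\theta\ge\beta$ and $\|u_s\|\le C/(\beta-s)$ for real $s<\beta$. So $u_s$ has at most a simple pole at $\beta$.

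The limit $v=\lim_{s\uparrow\beta}(\beta-s)u_s$ is nonnegative, and $v=KP_\beta v$ by \eqref{main}. Hence $v=\beta c\,e_\beta$ with $c\ge0$, and $c>0$ exactly when $\beta$ is a pole. By Proposition \ref{prop:resolvent} there is no other pole on the line $\Re s=\beta$.

Apply Theorem \ref{thm:LI}(2) to the measure $\E[\rho(z+E+X);S\in\cdot\,]$, whose Mellin transform is $\jb z^{2s-2}u_s(z)$. This gives \eqref{tailS}. Applied to the law of $\tau$, it gives \eqref{tailtau} by \eqref{Etau}.
\end{proof}

\section{Strips}\label{sec:strip}

In this section we assume \eqref{mom} and \eqref{ell}, and prove that the limits in Theorem \ref{thm:strip} exist.

\subsection{The recursion}

Let $\Sp=\mathrm{Sp}(2W,\R)$ and $\mathsf U=\Sp\cap\mathrm O(2W)$. A solution of the eigenvalue equation, with no condition on $\psi(0)$, satisfies $\Psi_{n+1}=T(V_n)\Psi_n$, where
$$\Psi_n=\binom{\psi(n)}{\psi(n-1)},\qquad T(V)=\begin{pmatrix}A+V-E&-I\\I&0\end{pmatrix}\in\Sp .$$
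By \cite{GM}, for every $E$ the matrices $T(V)$ generate a Zariski dense subgroup of $\Sp$, and $\gamma>0$. Put $g_n=T(V_n)^{-1}$ and $\Pi_n=g_1\cdots g_n$.

By Oseledets' theorem, the vectors $\Psi_n$ belonging to square summable solutions a.s.\ form a Lagrangian subspace $\Lambda_n$. On it we have the quadratic form $Y_n(\Psi_n)=\sum_{j\ge n}|\psi(j)|^2$. With $q(\Psi_n)=|\psi(n)|^2$,
\begin{equation}\label{striprec}
\Lambda_1=g_1\Lambda_2,\qquad Y_1=q+Y_2\circ g_1^{-1}=\sum_{n\ge0}q\circ\Pi_n^{-1}\quad\text{on }\Lambda_1 .
\end{equation}
The pair $(\Lambda_{n+1},Y_{n+1})$ is a copy of $(\Lambda_1,Y_1)$, independent of $g_1,\dots,g_n$. Norms, traces and determinants on subspaces refer to the Euclidean structure of $\R^{2W}$, and determinants are taken in absolute value.

Almost surely $E$ is not an eigenvalue of $H$, by Wegner's estimate \cite{AWb}. So $\Lambda_1=\{(M\phi,\phi):\phi\in\R^W\}$, and $Y_1(M\phi,\phi)=\phi^\top M'\phi$. The eigenvalues $y_1\ge\dots\ge y_W$ of $Y_1$ are thus those of $M'(I+M^2)^{-1}$. In other words,
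\begin{equation}\label{ty}
\tau_j=2y_j .
\end{equation}

\subsection{Transfer operators on flag manifolds}

The following lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:group}
For some $n_0$ the law of $\Pi_{n_0}$ is absolutely continuous on $\Sp$. Every compact subset of $\Sp$ lies in the support of $\Pi_n$ for some $n$.
\end{lemma}

\begin{lemma}\label{lem:flag}
Let $\Sp$ act continuously on a compact manifold $\X$ on which $\mathsf U$ is transitive. Let $\chi:\Sp\times\X\to\C\setminus\{0\}$ be a continuous multiplicative cocycle with $|\chi(g,x)|\le\|g\|^C$, and put $Pf(x)=\E[\chi(g_1,x)f(g_1x)]$. Then $P^{n_0}$ is compact on $C(\X)$. If $\chi>0$, the Krein--Rutman theorem applies to $P$.
\end{lemma}

\begin{proof}
We have $P^{n_0}f(x)=\int\varphi(g)\chi(g,x)f(gx)\,dg$, where $\varphi$ is the density of $\Pi_{n_0}$. By approximation in $L^1(\|g\|^Cdg)$ we may take $\varphi$ continuous with compact support. For $x=ux_0$ with $u\in\mathsf U$, the substitution $g\to gu^{-1}$ removes $u$ from the argument of $f$. So the image of the unit ball is equicontinuous.

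If $\chi>0$ and the support of $\Pi_n$ contains $\mathsf U$, then $P^nf>0$ for every nonzero $f\ge0$.
\end{proof}

For $j\in\{1,2\}$ with $j\le W$, let $\X_j$ be the manifold of pairs $x=(U,\Lambda)$, where $\Lambda$ is Lagrangian and $U\subset\Lambda$ has codimension $j$. Let $dx$ be its $\mathsf U$-invariant probability measure. Put
$$d_j(g,x)=\frac{\det(g|_U)}{\det(g|_\Lambda)},\qquad D_j(g,\Lambda)=\big\|\wedge^j(g|_\Lambda)^{-1}\big\| .$$
For real $s$ let $\kappa_j(s)$ be the leading eigenvalue for the cocycle $d_j^{2s}$. It is analytic and log-convex.

The number $d_j$ is the factor by which the adjoint of $(g|_\Lambda)^{-1}$ expands volume on the orthogonal complement of $U$ in $\Lambda$. So for $s\ge0$ the average of $d_j^{2s}$ over $U\subset\Lambda$ is comparable to $D_j^{2s}$. Hence, uniformly in $\Lambda$ and $n$,
\begin{equation}\label{Dj}
\E D_j(\Pi_n,\Lambda)^{2s}\asymp\kappa_j(s)^n,\qquad s\ge0 .
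\end{equation}

\begin{proposition}\label{prop:sym}
We have $\kappa_1(1)=1$, $\kappa_1'(1)=2\gamma$, and $\kappa_1<1$ on $(0,1)$. If $W\ge2$, then $\kappa_2<1$ on $[1/4,3/2)$.
\end{proposition}

\begin{proof}
Fix $U$, and let $U^\circ$ be its symplectic orthogonal. Then $\lambda=\Lambda/U$ is uniformly distributed among the Lagrangian subspaces of the $2j$-dimensional symplectic space $U^\circ/U$. The matrix $g$ induces a symplectic map $h$ from this space to $(gU)^\circ/gU$, and $d_j(g,x)=\det(h|_\lambda)^{-1}$.

The tangent space of a Lagrangian Grassmannian at $\lambda$ is the space of quadratic forms on $\lambda$. So the Jacobian of $h$ at $\lambda$ is $\det(h|_\lambda)^{-(j+1)}$. Therefore $\int d_j(g,x)^{j+1}dx=1$ for every $g$, and
$$\kappa_1(1)=1,\qquad\kappa_2(3/2)=1 .$$

For $j=1$ we use the functional equation of the spherical functions of $\mathrm{SL}(2,\R)$,
$$\int_{S^1}|hv|^{-2s}dv=\int_{S^1}|h^{-1}w|^{2s-2}dw=\int_{S^1}|hw|^{2s-2}dw .$$
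The first equality is the substitution $w=hv/|hv|$. The second holds because $h$ and $h^{-1}$ have the same singular values. Thus $F_n(s)=\E\int d_1(\Pi_n,x)^{2s}dx$ satisfies $F_n(s)=F_n(1-s)$, and so $\kappa_1'(1)=-\kappa_1'(0)$.

The convex functions $n^{-1}\log F_n$ converge to the smooth function $\log\kappa_1$. So their derivatives converge, and
$$\kappa_1'(0)=\lim_{n\to\infty}\frac2n\,\E\int\big(\log\det(\Pi_n|_U)-\log\det(\Pi_n|_\Lambda)\big)\,dx .$$
Let $N$ be a uniformly distributed isotropic subspace of dimension $i\le W$. By the polar decomposition in $\Sp$,
$$\|\wedge^ig\|\,\alpha(N)\le\det(g|_N)\le\|\wedge^ig\|,$$
where $\alpha(N)$ is the determinant of the orthogonal projection of $N$ onto an isotropic subspace of dimension $i$ depending on $g$. The law of $\alpha$ does not depend on $g$. Also $\log\alpha$ is integrable, since $\alpha^2$ is a nonzero analytic function on a compact connected manifold. Taking $i=W-1$ and $i=W$, we get
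$$\kappa_1'(0)=2(\gamma_1+\dots+\gamma_{W-1})-2(\gamma_1+\dots+\gamma_W)=-2\gamma .$$
Since $\kappa_1(0)=\kappa_1(1)=1$, convexity gives $\kappa_1<1$ on $(0,1)$.

Finally $D_2\le D_1^2$, so $\kappa_2(1/4)\le\kappa_1(1/2)<1$ by \eqref{Dj}. Convexity and $\kappa_2(3/2)=1$ complete the proof.
\end{proof}

\subsection{The Mellin transform}

We put $y_2=0$ if $W=1$.

\begin{lemma}\label{lem:stripmom}
For $0<r<1$ we have $\E y_1^r<\infty$ and $\E(y_1y_2)^r<\infty$.
\end{lemma}

\begin{proof}
By \eqref{striprec}, $y_1\le\sum_nD_1(\Pi_n,\Lambda_{n+1})^2$. Subadditivity, independence and \eqref{Dj} give the first claim.

Since $\|q\|\le1$ and $0\le Y_n-q\le Y_n$, the form $\wedge^2Y_n-\wedge^2(Y_n-q)$ has norm at most $2\|Y_n\|$. We iterate \eqref{striprec} and use that $Y_{n+1}\circ\Pi_n^{-1}\to0$ on $\Lambda_1$. This gives
$$y_1y_2=\|\wedge^2Y_1\|\le2\sum_{n\ge0}\|Y_{n+1}\|\,D_2(\Pi_n,\Lambda_{n+1})^2 .$$
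For $1/4\le r<1$ the $r$th moment is therefore at most $C\,\E y_1^r\sum_n\kappa_2(r)^n<\infty$. Smaller values of $r$ follow.
\end{proof}

Let $\X$ be the manifold of pairs $(\Lambda,\pm v)$, where $v$ is a unit vector in the Lagrangian subspace $\Lambda$. Let $L_s$ be the operator of Lemma \ref{lem:flag} for the cocycle
$$\chi_s\big(g,(\Lambda,w)\big)=\det(g|_\Lambda)\,|gw|^{-W-2s}.$$
It is an entire function of $s$. Write $\int_\Lambda dv$ for the average over the unit sphere of $\Lambda$. For a nonnegative quadratic form $F$ on $\Lambda$, the substitution $v=gw/|gw|$ gives
\begin{equation}\label{change}
\int_{g\Lambda}f(g\Lambda,v)\,F(g^{-1}v)^s\,dv=\int_\Lambda\chi_s\big(g,(\Lambda,w)\big)\,f\big(g(\Lambda,w)\big)\,F(w)^s\,dw .
\end{equation}
Take $f=\one$, $F(w)=|w|^2$ and $g=\Pi_n$, and compare with \eqref{Dj}. It follows that for $s>0$ the leading eigenvalue of $L_s$ is $\kappa_1(s)$.

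\begin{proposition}\label{prop:striplimit}
The limit
$$\dos(E):=\frac1\pi\lim_{n\to\infty}\E\tr\big(q\circ\Pi_n^{-1}\big|_{\Lambda_1}\big)$$
exists and is finite. Both $t\,\Prob(\tau>t)$ and $t\,\Prob(\tau_1>t)$ converge to $\pi\dos(E)/\gamma$.
\end{proposition}

\begin{proof}
For $f\in C(\X)$ put
\begin{align*}
\mathcal U_s(f)&=\E\int_{\Lambda_1}f(\Lambda_1,v)\,Y_1(v)^s\,dv,\\
\mathcal R_s(f)&=\E\int_{\Lambda_1}f(\Lambda_1,v)\big(Y_1(v)^s-(Y_1(v)-q(v))^s\big)\,dv .
\end{align*}
By Lemma \ref{lem:stripmom}, $\mathcal U_s$ is holomorphic for $0<\Re s<1$. Since $0\le q\le1$, the difference in $\mathcal R_s$ is at most $C(1+y_1^{\max(\sigma-1,0)})$ in modulus. So $\mathcal R_s$ is holomorphic for $0<\Re s<2$. By \eqref{striprec} and \eqref{change} we have $\mathcal U_s=\mathcal R_s+\mathcal U_sL_s$, and hence
\begin{equation}\label{U}
\mathcal U_s(\one)=\mathcal R_s\big((I-L_s)^{-1}\one\big),\qquad0<\Re s<1 .
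\end{equation}

We check that $I-L_{1+i\omega}$ is invertible for $\omega\ne0$. By compactness it suffices to show that it is injective. Let $f=L_{1+i\omega}f$ with $f\ne0$. Then $|f|\le L_1|f|$, and the positive eigenfunctional forces equality, so $|f|>0$. The phase $\varphi=f/|f|$ therefore satisfies
$$\varphi(x)=|gw|^{-2i\omega}\varphi(gx),\qquad x=(\Lambda,w),$$
for $g$ in the support of any $\Pi_n$. By Lemma \ref{lem:group} this holds for all $g\in\Sp$. Taking $g$ to act on $\Lambda$ as an arbitrary positive scalar, we get $\omega=0$.

Near $s=1$ we split off the leading eigenvalue $\kappa_1(s)=1+2\gamma(s-1)+\cdots$. Its spectral projection at $s=1$ is $\lim L_1^n$. By \eqref{change},
\begin{equation}\label{res}
\lim_{n\to\infty}\mathcal R_1(L_1^n\one)=\lim_{n\to\infty}\E\int_{\Lambda_1}q(\Pi_n^{-1}v)\,dv=\frac{\pi\dos}W .
\end{equation}
In particular $\dos$ exists. By \eqref{U}, the function $\mathcal U_s(\one)-\pi\dos/(2\gamma W(1-s))$ is holomorphic near the line $\Re s=1$.

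Let $b(s)$ be the average of $|v_1|^{2s}$ over the unit sphere of $\R^W$. It equals $1$ if $W=1$, and otherwise it is the ratio $\mathrm B(s+\frac12,\frac{W-1}2)/\mathrm B(\frac12,\frac{W-1}2)$ of beta functions. So it has no zeros in $\Re s>0$, and $b(1)=1/W$. By Lemma \ref{lem:elem}, the three quantities
$$\int_{\Lambda_1}Y_1(v)^s\,dv,\qquad b(s)(\tr Y_1)^s,\qquad b(s)\,y_1^s$$
differ from $b(s)\sum_jy_j^s$ by at most $C(y_1y_2)^{\sigma/2}$. By Lemma \ref{lem:stripmom}, their expectations differ by functions that are holomorphic in $0<\Re s<2$.

Theorem \ref{thm:LI}(2) now applies to the laws of $\tr Y_1$ and of $y_1$, with $a=\pi\dos/(2\gamma)$. It remains to use \eqref{ty}.
\end{proof}

\section{Positivity of the constants}\label{sec:pos}

\subsection{Trees}

So far we know neither that the equation $K\kappa(s)=1$ has a root, nor that $c\neq0$. Both facts follow from Landau's theorem.

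\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Proposition \ref{prop:limit}, $u_s$ is meromorphic near $\theta\in(0,1]$. If it were holomorphic there, then \eqref{Etau} and Theorem \ref{thm:LI}(1) would give a finite moment of $\tau$ of order greater than $\theta$. So $\theta$ is a pole, of some order $j\ge1$.

The function
$$v=\lim_{s\uparrow\theta}(\theta-s)^ju_s$$
is nonnegative and nonzero. Since $r_s$ is holomorphic at $\theta$, equation \eqref{main} gives $v=KP_\theta v$. In particular $v$ is continuous, so $[v,e_{1-\theta}]>0$, and \eqref{dual} yields $K\kappa(\theta)=1$.

The minimum of $\kappa$ on $[0,1]$ is attained at $1/2$. Hence $K\kappa(1/2)\le1$, and $\beta$ exists. Proposition \ref{prop:limit} gives $\theta\ge\beta$. As $\kappa$ is strictly increasing on $[1/2,1]$, we conclude that $\theta=\beta$. Thus $\beta$ is a pole of $u_s$, and $c>0$.
\end{proof}

\subsection{Strips}

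\begin{proof}[Proof of Theorem \ref{thm:strip}]
In view of Proposition \ref{prop:striplimit} and Lemma \ref{lem:stripmom}, it remains to study $\dos$. The function $\lim L_1^n\one$ is bounded away from zero. Also $\mathcal R_1(\one)>0$, since otherwise $q$ would vanish on every $\Lambda_n$, and so would $Y_1$. By \eqref{res}, $\dos>0$.

We identify $\dos$ by a form of the Krein--Friedel relation. Let $R$ be the projection onto the first layer, and let $G^\circ(n,n';\zeta)$ be the blocks of $(H-iR-\zeta)^{-1}$. The resolvent identity gives
$$G^\circ(n,n)=G(n,n)+iG(n,1)(I-iM)^{-1}G(1,n).$$
At $\zeta=E+i0$ the blocks of $G$ are a.s.\ real. Therefore
\begin{equation}\label{friedel}
\Im\tr G^\circ(n,n)=\tr\big(G(n,1)(I+M^2)^{-1}G(1,n)\big)=\tr\big(q\circ\Pi_{n-1}^{-1}\big|_{\Lambda_1}\big).
\end{equation}

For $\Im\zeta>0$ the function $\lambda\mapsto(H+\lambda R-\zeta)^{-1}$ is bounded and holomorphic in the closed lower half-plane. So its value at $-i$ is its average over real $\lambda$ with the standard Cauchy law. Hence $\tr G^\circ(n,n;\cdot)$ is the Stieltjes transform of a measure $\mu_n$, the Cauchy average of the spectral measures of $H+\lambda R$, summed over the $n$th layer.

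Since $\|G^\circ(1,1;\zeta)\|\le1$, the measure $\mu_1$ is absolutely continuous. So is every $\mu_n$, because the first layer is cyclic for each $H+\lambda R$. By \eqref{friedel}, $\E\mu_n$ has the density $\pi^{-1}\E\tr(q\circ\Pi_{n-1}^{-1}|_{\Lambda_1})$.

These densities are at most $W\sup\rho$, by Wegner's estimate \cite{AWb}. As $n\to\infty$ the boundary recedes from the $n$th layer, so $\E\mu_n$ converges weakly to the density of states measure of the infinite strip, per layer. On the open set where \eqref{ell} holds, the densities converge pointwise to $\dos$. Bounded convergence completes the proof.
\end{proof}

\section{An application: small values of localized eigenfunctions}\label{sec:app}

Consider the Anderson model on the homogeneous tree of degree $K+1$, with eigenvalues $E_n$ and normalized eigenfunctions $\psi_n$. Let $|\psi_n(o)|^2$ stand for the mass at $E_n$ of the spectral measure at a vertex $o$. Put
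$$\widehat X=\sum_{i=1}^{K+1}\Gamma_i,\qquad\widehat S=1+\sum_{i=1}^{K+1}Y_i,\qquad N(E,\varepsilon)=\E\big[\rho(E+\widehat X)\,\widehat S;\ \widehat S<1/\varepsilon\big].$$

\begin{corollary}
Assume \eqref{decay}. If \eqref{loc} holds for almost every $E$ in an interval $\Delta$, then
$$\E\,\#\{n:E_n\in\Delta,\ |\psi_n(o)|^2>\varepsilon\}=\int_\Delta N(E,\varepsilon)\,dE .$$
At every energy satisfying \eqref{loc} and \eqref{dos} there is $c'>0$ such that $N(E,\varepsilon)\sim c'\varepsilon^{\beta-1}$ as $\varepsilon\to0$.
\end{corollary}

Thus the mean of $\sum_n|\psi_n(o)|^{2r}$ per unit of energy is finite at $E$ if and only if $r>1-\beta$.

\begin{proof}
Fix the potential off $o$, and let $\mu_v$ be the spectral measure at $o$ when $V_o=v$. We use two facts on rank one perturbations \cite{SW}. First, $\int\mu_v\,dv$ is Lebesgue measure. Second, on the set where $\widehat S(E)<\infty$ the measure $\mu_v$ consists of atoms of mass $1/\widehat S(E)$ at the solutions of $v=E+\widehat X(E)$. This set a.s.\ has full measure in $\Delta$. Integrating $\widehat S\,\one_{\{\widehat S<1/\varepsilon\}}$ against $\rho(v)\mu_v(dE)\,dv$ gives the first formula.

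Let $m=\E[\rho(E+\widehat X);\widehat S\in\cdot\,]$. By \eqref{EY} and the proof of Lemma \ref{lem:rem} with $K+1$ terms,
$$\widehat m(s)-(K+1)\int p(x)\jb x^{2s-2}u_s(1/x)\,dx$$
extends holomorphically to $0<\Re s<\min(2\beta,3/2)$. Theorem \ref{thm:LI}(2) gives $m(t,\infty)\sim c''t^{-\beta}$ with $c''>0$. Since $\beta<1$, integration by parts gives $\int_{(0,t)}x\,m(dx)\sim\frac{c''\beta}{1-\beta}t^{1-\beta}$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:elem} and \ref{lem:rem}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
Let $a>0$ be the largest of the $a_i$ and $b$ the second largest. The sum lies between $a$ and $a+nb\le(n+1)a$. So its $s$th power differs from $a^s$ by at most $Ca^{\sigma-1}b$. The remaining powers contribute at most $nb^\sigma$. For $\sigma\le2$, both $a^{\sigma-1}b$ and $b^\sigma$ are at most $(ab)^{\sigma/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rem}]
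By Lemma \ref{lem:elem} with $a_0=1$ and $a_i=Y_i$, and by symmetry, it suffices to bound
\begin{equation}\label{major}
\jb z^{2-2\sigma}\,\E\big[\rho(z+E+X)\,\Xi^{\sigma/2}\big],\qquad\Xi\in\{1,\ Y_1,\ Y_1Y_2\},
\end{equation}
uniformly in $z$. These expressions are convex in $\sigma$. So bounds for each $\sigma$ are automatically locally uniform, and holomorphy follows.

For $\Xi=1$ we use $p\le C\jb z^{-2}$. Since $\sigma/2<\theta$, Lemma \ref{lem:theta} and \eqref{EY} give
$$\E[Y^{\sigma/2};\,\Gamma\in dx]\le C\jb x^{\sigma-2}dx .$$
Together with \eqref{conv}, this settles $\Xi=Y_1$. For $\Xi=Y_1Y_2$ we need
$$\int\jb{y-x}^{\sigma-2}\jb x^{\sigma-2}dx\le C\jb y^{2\sigma-2}.$$
If $\sigma<1$, then $\jb x^{\sigma-2}$ is integrable and one of $|x|$, $|y-x|$ is at least $|y|/2$, so the integral is at most $C\jb y^{\sigma-2}$. If $1\le\sigma<3/2$, the integral is bounded by the Cauchy--Schwarz inequality.

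Finally we integrate against the density of $V_o-E-\Gamma_3-\dots-\Gamma_K$ at $z+y$. By Lemma \ref{lem:dens} and \eqref{conv}, the result is at most $C\jb z^{2\sigma-2}$. So \eqref{major} is bounded.
\end{proof}

\section{Proof of Lemma \ref{lem:group}}\label{app:B}

Inversion preserves Haar measure, so we may work with products of the matrices $T(V)$.

Let $\mathcal Z_n\subset\mathrm{Sp}(2W,\C)$ be the Zariski closure of the set of products of $n$ matrices $T(V)$, where each $V$ is an arbitrary real diagonal matrix. It is irreducible, and $\mathcal Z_{n+1}$ contains $T\mathcal Z_n$ and $\mathcal Z_nT$ for every $T=T(V)$. Choose $n_0$ with $\dim\mathcal Z_{n_0+1}=\dim\mathcal Z_{n_0}$. Then
$$T\mathcal Z_{n_0}=\mathcal Z_{n_0+1}=\mathcal Z_{n_0}T\qquad\text{for all }T=T(V).$$
The algebraic group $\{g:g\mathcal Z_{n_0}=\mathcal Z_{n_0}\}$ therefore contains all $T(0)^{-1}T(V)$ and is normalized by every $T(V)$. By Zariski density it is a normal subgroup of positive dimension, hence the whole group. So the polynomial map $(V_1,\dots,V_{n_0})\mapsto T(V_{n_0})\cdots T(V_1)$ is dominant. It is then a submersion outside a set of measure zero, which proves absolute continuity.

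Let $O$ be the image of the set of those regular points whose diagonal entries all lie in $J$. It is open and is contained in the support of the product of $n_0$ matrices. Its closure contains $T(vI)^{n_0}$ for every $v\in J$.

Take $v$ as in \eqref{ell}. The eigenvalues of $T(vI)$ are $e^{\pm i\vartheta_j}$, where $2\cos\vartheta_j=a_j+v-E$ and $a_1,\dots,a_W$ are the eigenvalues of $A$, which are distinct. The functions $\vartheta_i+\vartheta_j$, and $\vartheta_i-\vartheta_j$ for $i\ne j$, are analytic and nonconstant in $v$. After a small change of $v$, the matrix $T(vI)^{n_0}$ thus has $2W$ distinct eigenvalues on the unit circle. Nearby symplectic matrices have the same property, because their spectrum is invariant under $\lambda\mapsto1/\bar\lambda$.

So $O$ contains an element $h$ whose powers are relatively compact. Choose $j\ge2$ with $h^{1-j}\in O$. Then $Oh^{j-1}$ is an open neighbourhood of the identity inside the support of the product of $jn_0$ matrices. Since $\Sp$ is connected, the powers of this neighbourhood increase to $\Sp$. One of them contains any given compact set. \qed

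\end{document}
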